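# Poincaré complexes classify Pauli stabiliser codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify translation-invariant topological Pauli stabiliser codes modulo invertible codes, in every spatial dimension and for qudits of arbitrary dimensions. No assumption is made on the mobility of excitations, and the unit cell is never enlarged. The complete invariant is the chain complex of charges together with its Poincaré duality. The complexes which occur are exactly the metabolic ones, and those of Calderbank–Shor–Steane (CSS) codes are exactly the hyperbolic ones. We also prove a factorisation theorem, and show that codes with the same invariant are related by a quantum cellular automaton after adding ancillas.

## 1. Introduction

A topological stabiliser code may have excitations which no local operator can create. These *charges* can be mobile particles, extended objects such as loops, or immobile fractons. The basic classification problem asks whether the charges determine the code, and which systems of charges occur.

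Ruba and Yang [RY1] defined charge modules for every translation-invariant Pauli code, and left open how far they determine it. Wickenden, Welikson, Shirley, Beaudry and Hermele [W+] have recently solved the classification problem for CSS codes. Here we remove the CSS hypothesis.

Throughout, a *code* is a translation-invariant Pauli code for which every local Pauli operator commuting with the stabilisers is, up to phase, a stabiliser. We write $\mathfrak c\sim\mathfrak c'$ if two codes are related by translation-invariant layers of controlled-addition gates, together with on-site unitaries and ancillas (Definition 2.2). A code is *invertible* if it has an inverse under stacking, up to $\sim$.

To a code $\mathfrak c$ we associate its *theory* $T(\mathfrak c)$. This is a Poincaré complex over the integral group ring of the translation group, whose homology consists of the charge modules. Theories and their embeddings and isometries are defined in Definition 3.3, and the terms *metabolic* and *hyperbolic* in Definition 3.4.

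**Theorem 1.1 (Classification).** *In every spatial dimension:*

1. *Codes $\mathfrak c,\mathfrak c'$ have isometric theories if and only if $\mathfrak c\sim\mathfrak c'\otimes\mathfrak i$ for an invertible code $\mathfrak i$.*
2. *A theory is isometric to the theory of a code if and only if it is metabolic.*
3. *A theory is isometric to the theory of a CSS code if and only if it is hyperbolic.*

Thus $T$ is an isomorphism from the monoid of codes modulo invertible codes to the monoid of isometry classes of metabolic theories. Part (1) follows from an analogue of Müger's factorisation theorem for modular categories [M].

**Theorem 1.2 (Factorisation).** *The theory $T(\mathfrak c')$ embeds in $T(\mathfrak c)$ if and only if $\mathfrak c\sim\mathfrak c'\otimes\mathfrak c''$ for some code $\mathfrak c''$.*

The invertible factor disappears if we allow quantum cellular automata which need not be Clifford.

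**Theorem 1.3.** *If two codes have isometric theories then, after adding ancillas, a translation-invariant quantum cellular automaton carries the stabiliser algebra of one onto that of the other.*

### 1.1 Two motivating examples

**Example 1.4.** The planar toric code and the Pauli double semion code of [E+] both have charge group $(\mathbb Z/2)^2$, but their charges braid differently. A complete invariant must therefore include a duality. For a CSS code the duality simply exchanges the $X$- and $Z$-sectors, so one sector suffices. A general code has no such sectors.

**Example 1.5.** The Pauli group modulo phases of a single four-level qudit is
$$V=(\mathbb Z\oplus\tfrac14\mathbb Z)/(4\mathbb Z\oplus\mathbb Z).$$
The stabilisers $X^2,Z^2$ generate $2V$, which is not a direct summand. However, its preimage $2\mathbb Z\oplus\frac12\mathbb Z\subset\mathbb Q^2$ is a self-dual lattice, and a rational symplectic map carries it to $\mathbb Z^2$.

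Our method is to perform the lift of Example 1.5 for an entire code. The result is a self-dual lattice which need not be projective, and the charges measure this failure. We show that the theory determines the lattice up to free orthogonal summands.

### 1.2 Do the charges determine the code?

The polynomial description of codes is due to Haah [H1], who classified planar codes on prime qudits [H2]. Song [S] proved that excitation data determine CSS codes under a hypothesis which is automatic for prime qudits. The closest result to ours is [W+, Theorem 5.1], which classifies all CSS codes by the fusion complex of one sector. Within the CSS class that result is finer than ours: it preserves Pauli types, needs no invertible factor, and covers non-topological codes.

Outside the CSS class, the anyon theories of planar codes were determined in [E+, RY2]. As noted in [W+], those results do not give a circuit classification for composite qudits. Yang and Yu [YY] use $L$-theory to classify mobile prime-qudit codes up to gapped interfaces and coarse-graining. Geiko and Shuklin [GS] classify invertible codes up to condensation and stabilisation, so their work concerns the factor which we discard. Braiding and quadratic refinements are also studied in [W+, §8] and [RY3]. Our duality structure is defined directly, and we do not compare it formally with theirs.

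We do not track the eigenvalues of stabilisers, and we do not claim a converse to Theorem 1.3.

### 1.3 Organisation

Section 2 translates codes into lattices. Section 3 defines the theory of a code. Section 4 proves factorisation and completeness, and Section 5 determines which theories occur. Section 6 constructs the automata.

## 2. Codes and lattices

### 2.1 Some algebraic conventions

Let $\Lambda$ be a free abelian group of finite rank, regarded both as the set of sites and as the translation group. Put $R=\mathbb Z[\Lambda]$ and $R_{\mathbb Q}=\mathbb Q[\Lambda]$, with involution $\bar t=t^{-1}$ for $t\in\Lambda$. Modules over either ring are finitely generated. We use three standard facts.

* Both rings are Noetherian of finite global dimension, and their finitely generated projective modules are free [Sw].
* After adding an identity block, an invertible matrix over $R_{\mathbb Q}$ is a product of elementary matrices and a diagonal matrix with entries in $\mathbb Q^\times\cdot\Lambda$ [BHS].
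* For any invertible matrix $g$, the matrix $g\oplus g^{-1}$ is a product of elementary matrices (Whitehead's lemma).

Write $M^*$ for the module of conjugate-linear maps $M\to R$, and $\operatorname{Ext}^i(M)$ for the derived functors of $M\mapsto M^*$. A module $M$ is free exactly when $\operatorname{Ext}^i(M)=0$ for all $i\ge1$.

A *form* is a pairing $\lambda$, linear in the second variable, with $\lambda(y,x)=-\overline{\lambda(x,y)}$. We identify it with its adjoint $M\to M^*$. If $r=-\bar r$ in $R$, then $r=s-\bar s$ for some $s$. Hence every form on a free module $F$ is $\kappa-\kappa^*$ for some $\kappa:F\to F^*$.

The hyperbolic form $H(F)$ is $F\oplus F^*$ with
$$\lambda((x,\xi),(y,\eta))=\eta(x)-\overline{\xi(y)}.$$
An automorphism $g$ of $F$ gives an isometry $H(g)=g\oplus(g^*)^{-1}$. Put $\mathbf H^q=H(R^q)$ and $\mathbf H^q_{\mathbb Q}=\mathbb Q\otimes\mathbf H^q=\mathbb Q^{2q}[\Lambda]$. The constant term $\omega$ of $\lambda$ is the sum over sites of the standard symplectic forms.

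For a finitely generated $R$-submodule $M$ which spans $\mathbf H^q_{\mathbb Q}$ over $\mathbb Q$, set
$$M^\#=\{v\mid\lambda(M,v)\subset R\}=\{v\mid\omega(M,v)\subset\mathbb Z\}\cong M^*.$$

### 2.2 Codes

Let $V$ be a finite abelian group with a non-singular alternating pairing into $\mathbb Q/\mathbb Z$. It is an orthogonal sum of standard planes $(\mathbb Z/n_j)^2$, and labels the Pauli operators on $\bigotimes_j\mathbb C^{n_j}$. Place a copy of this Hilbert space at each site. Local Pauli operators modulo phases then form the $R$-module $P=V[\Lambda]$.

**Definition 2.1.** A *code* is a pair $\mathfrak c=(V,S)$, where $S\subset P$ is an $R$-submodule with $S=S^\perp$. It is *trivial* if $S=N[\Lambda]$ for a subgroup $N\subset V$. It is *CSS* if $V=G\oplus\widehat G$ with the standard pairing, and $S$ is the sum of its intersections with $G[\Lambda]$ and $\widehat G[\Lambda]$. Stacking, written $\otimes$, is orthogonal sum.

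Let $\mathcal A(\mathfrak c)$ be the algebra of finitely supported operators. The *stabiliser algebra* $\mathcal B(\mathfrak c)$ is the commutative subalgebra spanned by the Pauli operators labelled by $S$. Its characters are the choices of stabiliser eigenvalues, that is, the code states.

**Definition 2.2.** The equivalence relation $\sim$ is generated by two moves.

* **(M1)** If $N\subset V$ is a subgroup with $N[\Lambda]\subset S$, and $N^\perp/N\cong V'$ is an isometry, replace $(V,S)$ by $(V',S/N[\Lambda])$.
* **(M2)** If $V=V_1\perp(\mathbb Z/n)^{2q}$, apply $H(e)$ to the second summand of $P$, where $e$ is an elementary matrix over $R$.

Move (M2) is a layer of commuting controlled-addition gates. Move (M1) is an on-site unitary followed by the removal of an ancilla. To see this, use Pauli operators to identify the $|N|$ joint eigenspaces of $N$ with one of them, $\mathcal H_0$. The site Hilbert space becomes $\mathcal H_0\otimes\mathbb C^{|N|}$. Operators labelled by $N^\perp$ become Pauli operators tensored with diagonal unitaries, and those labelled by $N$ span the diagonal algebra of $\mathbb C^{|N|}$.

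The inverse of (M1) includes the qudit padding of [W+]. Equivalence classes form a commutative monoid under stacking, which we write additively. Trivial codes represent $0$.

### 2.3 Lattices

**Definition 2.3.** A *lattice* is an $R$-module $L$ with a form $\lambda:L\xrightarrow{\cong}L^*$, such that $L_{\mathbb Q}$ is projective over $R_{\mathbb Q}$. A *frame* is an isometry $L_{\mathbb Q}\cong\mathbf H^q_{\mathbb Q}$. We regard a framed lattice as a submodule $L=L^\#$ of $\mathbf H^q_{\mathbb Q}$.

Given a framed lattice, choose a finitely generated subgroup $K_0\subset\mathbb Q^{2q}$ of full rank with $K=K_0[\Lambda]\subset L$. For example, take $K_0=m\mathbb Z^{2q}$ for suitable $m$. Writing $K_0^\#$ for its symplectic dual, we have $K\subset L\subset K^\#=K_0^\#[\Lambda]$, and
$$(V,S)=(K_0^\#/K_0,\ L/K) \tag{1}$$
is a code. Every code arises this way: take $K_0=\bigoplus_j(n_j\mathbb Z\oplus\mathbb Z)$ and let $L$ be the preimage of $S$. This is the translation-invariant version of the familiar lift of a qudit code to a lattice [GKP, KNO].

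Enlarging $K_0$ is a move (M1), and any two choices contain a common third. So the class $[L]$ of the code (1) depends only on the framed lattice. Clearly $[L\perp L']=[L]+[L']$ and $[\mathbf H^q]=0$.

**Lemma 2.4 (Change of frame).** *If framed lattices $L,L'$ are abstractly isometric, then $[L]=[L']+[U]$ for a framed lattice $U$ which is free over $R$.*

*Proof.* Call an isometry $g$ of $\mathbf H^k_{\mathbb Q}$ *harmless* if $[gM]=[M]$ for every framed lattice $M\subset\mathbf H^k_{\mathbb Q}$. These isometries form a group, which contains $\mathrm{Sp}_{2k}(\mathbb Q)$ by (M1). It contains $H(e)$ for $e$ elementary over $R$, by (M2) with $K_0=m\mathbb Z^{2k}$. An elementary matrix over $R_{\mathbb Q}$ is conjugate to one over $R$ by a rational diagonal matrix. By Whitehead's lemma, every $H(g\oplus g^{-1})$ is therefore harmless.

Write $L=gL'$, with $g$ an isometry of $E=\mathbf H^q_{\mathbb Q}$, and put $c(x,\xi)=(x,-\xi)$. Since $c$ reverses the form and $2$ is invertible, the submodules
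$$\{(v,cv)\},\qquad\{(v,-cv)\}$$
are complementary and isotropic in $E\perp E$. They are defined over $\mathbb Q$. The isometry $g\oplus cgc$ preserves both and acts on the first as $g$. It is thus conjugate to $H(g)$ by a rational symplectic matrix.

It follows that $g\oplus g'$ is harmless, where $g'=cgc\oplus H(g^{-1})$. Applying it to $L'\perp\mathbf H^{3q}$ and to $\mathbf H^{4q}$ gives
$$[L]+[g'\mathbf H^{3q}]=[L'],\qquad[g\mathbf H^q]+[g'\mathbf H^{3q}]=0.$$
Take $U=g\mathbf H^q$. ∎

**Lemma 2.5 (Splitting).** *Let $(L,\lambda)$ and $(L',\lambda')$ be lattices, and let $\eta$ be a form on a free module $F$. Suppose $f:L'\to L$ and $j:L'\to F$ satisfy*
$$\lambda(fx,fy)-\lambda'(x,y)=\eta(jx,jy).$$
*Then $L\perp H(F)\cong L'\perp L''$ for a lattice $L''$. If $\operatorname{Ext}^i(f)$ is an isomorphism for all $i\ge1$, then $L''$ is free.*

*Proof.* Write $-\eta=\kappa-\kappa^*$. Then $\iota=(f,j,\kappa j):L'\to L\perp H(F)$ preserves forms. As $\lambda'$ is non-singular, the equation
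$$\lambda'(x,\rho w)=\lambda_{L\perp H(F)}(\iota x,w)$$
defines a left inverse $\rho$ of $\iota$. Its kernel $L''$ is the orthogonal complement of $\iota L'$. It is an orthogonal summand of a lattice, and so is a lattice. Finally, $\operatorname{Ext}^i(L'')\cong\ker\operatorname{Ext}^i(f)$ for $i\ge1$. ∎

## 3. The Poincaré complex of a code

We now construct a homotopy invariant which records a lattice up to free summands. The torsion complexes and the boundary construction are strict versions of those of Ranicki [R]. The distinction between metabolic and hyperbolic torsion Poincaré complexes is studied by Orson [O]. The complementary lagrangians in Lemma 2.4 are also an instance of [O, §2.3]. We prove everything that we use.

### 3.1 Skew structures

A *complex* is a bounded chain complex of free $R$-modules. It is *torsion* if it becomes acyclic after tensoring with $\mathbb Q$. Define
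$$(C^*)_r=(C_{-r})^*,\qquad(C^\dagger)_r=(C_{1-r})^*,$$
with the dual differentials and no additional signs. For a map $f$ of any degree, $f^\dagger$ is its componentwise dual. A map $f:C\to C^\dagger$ is *skew* if $f^\dagger=-f$. For $h$ of degree $1$, write $\delta h=dh+hd$.

**Definition 3.1.** Set
$$Q(C)=\frac{\{\text{skew chain maps }C\to C^\dagger\}}{\{\delta h\mid h\text{ skew}\}}.$$
Let $B(C)$ be the group of homotopy classes $\beta:C\to C^\dagger$ with $\beta^\dagger=-\beta$. A chain map $f:C'\to C$ induces maps on both groups by $\Phi\mapsto f^\dagger\Phi f$.

**Lemma 3.2.**

1. *Homotopic maps induce the same map on $Q$.*
2. *The kernel and cokernel of $Q(C)\to B(C)$ are finite and killed by $2$. They vanish if an odd integer annihilates $H_*(C)$.*

*Proof.* (1) Suppose $g=f+ds+sd$. The skew map $\psi=s^\dagger\Phi s$ has components $C'_r\to(C'_{-1-r})^*$. Duality exchanges those with $r\ge0$ and those with $r<0$. So $\psi=p-p^\dagger$, where $p$ consists of the former. Expanding gives
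$$g^\dagger\Phi g-f^\dagger\Phi f=\delta\big(f^\dagger\Phi s+s^\dagger\Phi f+s^\dagger\Phi ds+pd-dp^\dagger\big),$$
and the expression in brackets is skew.

(2) The fixed ring $R_0$ of the involution is Noetherian, and $R$ is finite over it. Thus $Q(C)$ and $B(C)$ are finitely generated $R_0$-modules. For $a\in R$, the formula $\Psi\mapsto a\Psi-(a\Psi)^\dagger$ defines a map $B(C)\to Q(C)$. Both composites with the forgetful map are multiplication by $a+\bar a$. These elements form an ideal of index $2$ in $R_0$, which proves the first assertion.

If an odd integer $m$ annihilates $H_*(C)$, then $C[1/m]$ is contractible, so some $m^k\cdot\mathrm{id}_C$ is null-homotopic. By (1), $m^{2k}$ annihilates $Q(C)$ as well as $B(C)$. ∎

**Definition 3.3.** A *theory* is a pair $(C,\varphi)$, where $C$ is a torsion complex with $H_r(C)=0$ for $r\ge0$, and $\varphi\in Q(C)$ is represented by a homotopy equivalence. An *embedding* $(C',\varphi')\to(C,\varphi)$ is a chain map $f$ with $f^\dagger\varphi f=\varphi'$. It is an *isometry* if it is a homotopy equivalence. The *braiding* of the theory is the image of $\varphi$ in $B(C)$.

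By Lemma 3.2, isometry is an equivalence relation, and every contractible theory is isometric to $0$.

### 3.2 Boundaries

Let $X$ be any complex, and let $A:X\to X^*$ be a chain map with $A^*=-A$. Define
$$C_r=X_{r-1}\oplus(X_{-r})^*,\qquad D(x,\xi)=(-dx,\ Ax+d^*\xi).$$
Exchanging the summands gives isomorphisms $\sigma:C_r\to C^\dagger_r$ satisfying
$$\sigma^\dagger=\sigma,\qquad D^\dagger\sigma=-\sigma D. \tag{2}$$
Hence $\Phi_r=(-1)^r\sigma$ is a skew chain isomorphism. We call $\partial(X,A)=(C,[\Phi])$ the *boundary* of $(X,A)$.

**Definition 3.4.** A theory is *metabolic* if it is isometric to $\partial(X,A)$ for a torsion complex $X$. It is *hyperbolic* if one can also take $A=0$.

For a lattice $L$, choose a finite free resolution $F\to L$. Let $A$ be the composite $F_0\to L\xrightarrow{\lambda}L^*\to F_0^*$, and put $T(L)=\partial(F,A)$. Its underlying complex is
$$\cdots\to F_1\xrightarrow{-d}F_0\xrightarrow{A}F_0^*\xrightarrow{d^*}F_1^*\to\cdots,$$
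with $F_0^*$ in degree $0$.

**Proposition 3.5.** *$T(L)$ is a theory, with $H_{-i}=\operatorname{Ext}^i(L)$ for $i\ge1$. Up to isometry it is independent of $F$ and additive in $L$. It is contractible exactly when $L$ is free.*

*Proof.* The homology vanishes in degrees at least $2$ because $F$ is a resolution, and in degrees $1$ and $0$ because $\lambda$ is bijective. The remaining homology modules are the $\operatorname{Ext}^i(L)$, which are $\mathbb Z$-torsion because $L_{\mathbb Q}$ is projective. It remains to prove independence of $F$.

Let $u:F\to F'$ and $v:F'\to F$ lift $\mathrm{id}_L$, with $vu-1=ds+sd$. Then $f=u\oplus v^*$ is a chain map between the boundaries. It is an isomorphism on homology, hence a homotopy equivalence. In degree $r\ge1$ we have $f^\dagger\Phi'f-\Phi=(-1)^r(vu-1)$. Define a skew homotopy by
$$h_0=0,\qquad h_r=(-1)^rs_{r-1},\qquad h_{-r}=-h_r^*\qquad(r\ge1).$$
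Then $f^\dagger\Phi'f-\Phi=\delta h$ in positive degrees. Both sides are skew, so they agree in all degrees. ∎

### 3.3 The theory of a code

**Definition/Proposition 3.6.** *For a code $\mathfrak c$ presented as in (1), put $T(\mathfrak c)=T(L)$. Its isometry class is independent of the presentation, invariant under $\sim$, and additive under stacking.*

*Proof.* The exact sequence $0\to L\to K^\#\to P/S\to0$ gives natural isomorphisms
$$\operatorname{Ext}^i(L)\cong\operatorname{Ext}^{i+1}(P/S)\qquad(i\ge1). \tag{3}$$

Consider two presented codes and an $R$-linear isometry $P'\to P$ carrying $S'$ onto $S$. As $K'^\#$ is free, this lifts to $f:K'^\#\to K^\#$, and $f(L')\subset L$. For $x,y\in K'^\#$ we have $\omega(fx,fy)-\omega'(x,y)\in\mathbb Z$. Applying this to translates shows that $\eta=f^*\lambda f-\lambda'$ is an $R$-valued form on $K'^\#$.

By (3), $f|_{L'}$ induces isomorphisms on $\operatorname{Ext}^i$ for $i\ge1$. Lemma 2.5, with $j$ the inclusion $L'\subset K'^\#$, shows that $L$ and $L'$ are isometric up to free summands. So $T(L)\cong T(L')$.

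This proves independence of the presentation, and invariance under (M2) and on-site isometries. The reduction in (M1) replaces $K_0$ by the preimage of $N$ and leaves $L$ unchanged. Additivity follows from Proposition 3.5. ∎

**Remark.** If $nV=0$, change of rings identifies the right side of (3) with $\operatorname{Ext}^i_{R/n}(\overline{P/S},R/n)$. Thus $H_{-i-1}(T(\mathfrak c))$ is the $i$th charge module of [RY1].

## 4. Factorisation and completeness

The key observation is that the degree zero part of a skew homotopy is exactly the error term allowed in Lemma 2.5.

**Proposition 4.1.** *Let $L,L'$ be lattices and $f:T(L')\to T(L)$ an embedding. Then $L\perp\mathbf H^k\cong L'\perp L''$ for some $k$ and some lattice $L''$. If $f$ is an isometry, $L''$ can be taken free.*

*Proof.* The components of $f$ in positive degrees form a map of resolutions, so $f_1:F'_0\to F_0$ induces a map $\bar f:L'\to L$. Write $f^\dagger\Phi f-\Phi'=\delta h$ with $h$ skew. In degree $0$ this reads
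$$f_1^*f_0-1=A'^*h_0+h_{-1}D'_0.$$
Compose on the right with $A'=D'_1$. Since $f_0A'=Af_1$ and $D'_0D'_1=0$, we obtain
$$f_1^*Af_1-A'=A'^*h_0A'.$$
Here $h_0=-h_0^*$ is a form on the free module $(F'_0)^*$. Apply Lemma 2.5 to $\bar f$, with $\eta=h_0$ and with $j:L'\to(F'_0)^*$ induced by $A'$.

For $i\ge1$, the map induced by $f^\dagger$ on $H_{-i}$ is $\operatorname{Ext}^i(\bar f)$. If $f$ is a homotopy equivalence then so is $f^\dagger$, and hence $L''$ is free. ∎

*Proof (of Theorem 1.2).* If $\mathfrak c\sim\mathfrak c'\otimes\mathfrak c''$, then $T(\mathfrak c')$ embeds in $T(\mathfrak c)$ by additivity.

Conversely, present the codes by framed lattices $L\subset\mathbf H^q_{\mathbb Q}$ and $L'\subset\mathbf H^{q'}_{\mathbb Q}$, and take $L''$ as in Proposition 4.1. The lattice $M=\mathbf H^{q'}\perp L''$ admits a frame, because
$$M_{\mathbb Q}\cong L'_{\mathbb Q}\perp L''_{\mathbb Q}\cong\mathbf H^{q+k}_{\mathbb Q}.$$
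Moreover $L\perp\mathbf H^{k+q'}\cong L'\perp M$. Lemma 2.4 gives
$$[L]=[L']+[M\perp U] \tag{4}$$
with $U$ free. Let $\mathfrak c''$ be a code presented by $M\perp U$. ∎

**Corollary 4.2.** *A code is invertible if and only if all its charge modules vanish.*

*Proof.* The charge modules of an invertible code vanish by additivity. If those of $\mathfrak c$ vanish, then $T(\mathfrak c)$ embeds in the zero theory. By Theorem 1.2, $\mathfrak c$ is a factor of a trivial code. ∎

*Proof (of Theorem 1.1(1)).* If the theories are isometric, then $M\perp U$ in (4) is free, and so presents an invertible code. The converse follows from additivity and Corollary 4.2. ∎

Lemma 3.2(2) now gives a simpler form of the invariant.

**Corollary 4.3.** *Two codes on qudits of odd dimensions are equivalent modulo invertible codes if and only if some homotopy equivalence of their charge complexes preserves the braiding. For arbitrary qudits, a charge complex with its braiding corresponds to only finitely many classes modulo invertible codes.* ∎

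**Example 4.4.** Suppose the only non-zero charge module is the module $M=H_{-1}$ of point charges. The charge complex is then a shifted resolution of $M$, up to homotopy, and the braiding is an isomorphism
$$M\xrightarrow{\ \cong\ }\operatorname{Ext}^3(M).$$
For odd qudit dimensions, this module and this isomorphism determine the code modulo invertible codes. The module need not be finite, so fracton codes are included.

## 5. Metabolic or hyperbolic?

To realise a boundary by a code, we recover a lattice from its positive half.

**Lemma 5.1.** *Let $C=\partial(X,A)$ and $Z=\operatorname{coker}(D:C_2\to C_1)$. The map $\sigma D:C_1\to C_1^*$ induces a form $\mu$ on $Z$.*

1. *If $C$ is a theory, then $(Z,\mu)$ is a lattice.*
2. *If $(Z,\mu)$ is a lattice and $H_r(C)=0$ for $r\ge2$, then $C\cong T(Z)$.*

*Proof.* By (2), $\sigma D$ is a form on $C_1$. It vanishes on $DC_2$, so it descends to $Z$.

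The map $\sigma$ identifies $\ker(D:C_0\to C_{-1})$ with $Z^*$. Thus $\mu:Z\to Z^*$ has kernel $H_1(C)$ and cokernel $H_0(C)$. If $C$ is a theory, these vanish. Also $C_{\mathbb Q}$ is then contractible, so $Z_{\mathbb Q}$ is projective. This proves the first part.

For the second, put $F_r=C_{r+1}$ for $r\ge0$, with differential $-D$. This is a resolution of $Z$. Consider the map $C\to\partial(F,\sigma D)$ which is the identity in positive degrees and $\sigma$ in the others. By (2) it is a chain isomorphism preserving $\Phi$. ∎

**Proposition 5.2.** *Every metabolic theory is isometric to the theory of a code.*

*Proof.* Let the theory be $C=\partial(X,A)$ with $X$ torsion. By Lemma 5.1 it suffices to find a frame for $Z$.

The complex $C$ has $X^*$ as a subcomplex, with quotient a shift of $X$. All three complexes become contractible over $R_{\mathbb Q}$. Taking cokernels of their differentials from degree $2$ to degree $1$ therefore gives an exact sequence of projective modules
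$$0\to I\to Z_{\mathbb Q}\to J\to0,$$
where
$$I=\operatorname{coker}\big((X_{-2})^*\to(X_{-1})^*\big)_{\mathbb Q},\qquad J=\operatorname{coker}(X_1\to X_0)_{\mathbb Q}.$$

Contractibility gives $J\cong\ker(X_{-1}\to X_{-2})_{\mathbb Q}$, so $I$ is dual to $J$. The formula $D(0,\xi)=(0,d^*\xi)$ shows that $I$ is isotropic. Thus $I$ is an isotropic direct summand of half rank, and so $I=I^\perp$. Since $2$ is invertible in $R_{\mathbb Q}$, such a summand has an isotropic complement. Hence $Z_{\mathbb Q}\cong H(I)$, and $I$ is free. ∎

**Proposition 5.3.** *The theory of a code is metabolic.*

*Proof.* Let $L\subset\mathbf H^q_{\mathbb Q}$ be a framed lattice, with $T(L)=\partial(F,A)$. Choose $m>0$ such that $Y=mR^q\oplus0$ lies in $L$, and lift the inclusion to $u:Y\to F_0$. As $Y$ is isotropic, there is a complex
$$X:\qquad\cdots\to F_2\xrightarrow{(d,0)}F_1\oplus Y\xrightarrow{(d\ \ u)}F_0\xrightarrow{u^*A}Y^*,$$
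with $F_0$ in degree $0$. It has the homology of $Y\to L\to Y^*$. It is therefore torsion, because $Y_{\mathbb Q}$ is a lagrangian summand of $\mathbf H^q_{\mathbb Q}$.

Define $\widetilde A:X\to X^*$ by
$$\widetilde A_1(x,y)=-y,\qquad\widetilde A_0=A,\qquad\widetilde A_{-1}(\xi)=(0,\xi),$$
and zero in other degrees. The identities $Ad=0$ and $A^*=-A$ show that this is a chain map with $\widetilde A^*=-\widetilde A$.

For $C=\partial(X,\widetilde A)$ we have $C_1=F_0\oplus Y$, $C_2=F_1\oplus Y$ and $C_r=F_{r-1}$ for $r\ge3$. The differential $C_2\to C_1$ is
$$(x,y)\mapsto(-dx-uy,\,-y).$$
So the positive part of $C$ contains a shifted copy of $F$, with contractible quotient $Y\xrightarrow{-1}Y$. It is thus a resolution of $L$. The form $\sigma D$ restricts to $A$ on $F_0$, so $(Z,\mu)\cong(L,\lambda)$. By Lemma 5.1(2), $C\cong T(L)$. ∎

These two propositions prove Theorem 1.1(2).

*Proof (of Theorem 1.1(3)).* A CSS code is presented by a lattice $L=M\oplus M'$ with both summands isotropic. Resolve them separately by $F$ and $F'$. The complex $T(L)$ is the direct sum of
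$$E:\qquad\cdots\to F_1\to F_0\to(F'_0)^*\to(F'_1)^*\to\cdots$$
and the complex obtained by exchanging $F$ and $F'$. The map $\sigma$ pairs each summand with the other. So $T(L)\cong\partial(X,0)$, where $X_r=E_{r+1}$ with differential $-D$. This $X$ is torsion because $T(L)$ is.

Conversely, suppose $\partial(X,0)$ is a theory. Its lattice $Z$ is the direct sum of the images $M$ and $M'$ of $X_0$ and $(X_{-1})^*$. Both are isotropic, so non-singularity identifies $M'$ with $M^*$. A basis of $M_{\mathbb Q}$ and its dual basis give a frame for $Z$. With $K_0=m\mathbb Z^{2q}$, the resulting code is CSS. ∎

In particular, a code is equivalent to a CSS code stacked with an invertible code if and only if its theory is hyperbolic.

## 6. Quantum cellular automata

A translation-invariant *quantum cellular automaton* (QCA) is a $\Lambda$-equivariant $*$-isomorphism between algebras of finitely supported operators. It has bounded spread, since the algebra at one site is finite-dimensional.

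Call two codes *QCA-equivalent* if, after stacking each with a trivial code, a QCA identifies their stabiliser algebras. This is an equivalence relation compatible with stacking. By the discussion after Definition 2.2, it is implied by $\sim$.

It remains to disentangle invertible codes. We do this one prime qudit at a time, using the idea behind the locally flippable separators of [HFH]: a commuting family of operators is completed to a family of matrix algebras.

### 6.1 Weyl algebras

Fix a free framed lattice $L\subset\mathbf H^q_{\mathbb Q}$. For a subgroup $M\subset\mathbf H^q_{\mathbb Q}$, let $\mathcal W(M)$ be the complex $*$-algebra with basis $W(v)$, for $v\in M$, and
$$W(u)W(v)=e^{\pi i\omega(u,v)}W(u+v),\qquad W(v)^*=W(-v).$$
The algebra $\mathcal W(L)$ is commutative. The translates of an $R$-basis of $L$ form a $\mathbb Z$-basis. Sending the corresponding operators to $1$ defines a $\Lambda$-invariant character $\chi$ of $\mathcal W(L)$.

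For a free submodule $K\subset L$ with $K_{\mathbb Q}=L_{\mathbb Q}$, define
$$\mathcal A(K)=\mathcal W(K^\#)\big/\big(W(k)-\chi(W(k))\mid k\in K\big),$$
and let $\mathcal B(K)$ be the image of $\mathcal W(L)$. As $\mathcal W(K)$ is central in $\mathcal W(K^\#)$, coset representatives for $K^\#/K$ give a basis of $\mathcal A(K)$.

In particular $\mathcal A(L)=\mathbb C$. If $K=mR^{2q}$, then $\mathcal A(K)$ and $\mathcal B(K)$ are the operator algebra and stabiliser algebra of the code (1).

Let $\mathcal M_p=\bigotimes_\Lambda M_p(\mathbb C)$, with diagonal subalgebra $\mathcal D_p$.

**Lemma 6.1.** *Suppose $K$ has basis $a,e_2,\dots,e_{2q}$ and $K'$ has basis $pa,e_2,\dots,e_{2q}$, with $p$ prime. There is an equivariant $*$-isomorphism $\mathcal A(K')\cong\mathcal M_p\otimes\mathcal A(K)$ carrying $\mathcal B(K')$ onto $\mathcal D_p\otimes\mathcal B(K)$.*

*Proof.* Let $b\in K'^\#$ be the dual basis vector with $\lambda(pa,b)=1$. Writing subscripts for translates, we have $\omega(a_x,b_y)=\delta_{xy}/p$. The elements
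$$Z_x=\chi(W(a_x))^{-1}W(a_x)$$
are commuting unitaries in $\mathcal A(K')$ with $Z_x^p=1$. Write $Z_x=e^{2\pi in_x/p}$, where $n_x$ has spectrum in $\{0,\dots,p-1\}$. Then $W(b_x)$ raises $n_x$ by $1$ modulo $p$, and commutes with the other $n_y$.

Let $\Pi_x$ be the spectral projection for $n_x\ne p-1$, and set
$$\Theta_x=\exp\Big(-\pi i\sum_y\omega(b_x,b_y)n_y\Big),\qquad J_x=W(b_x)\Theta_x\Pi_x.$$
The sum is finite. The operator $J_x$ is a partial isometry raising $n_x$ by exactly $1$. Its initial projection is $\Pi_x$ and its final projection is that for $n_x\neq0$. So $J_x$ and $Z_x$ generate a unital $*$-subalgebra isomorphic to $M_p(\mathbb C)$. For $x\ne y$,
$$J_xJ_y=W(b_x+b_y)\Theta_x\Theta_y\Pi_x\Pi_y=J_yJ_x.$$
Also $J_y$ commutes with $J_x^*J_x$ and $J_xJ_x^*$, which are functions of $n_x$. It therefore commutes with $J_x^*$. The matrix algebras thus commute with one another, and generate an equivariant copy of $\mathcal M_p$.

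Each element of $\mathcal A(K')$ commutes with all but finitely many of these matrix algebras. Hence $\mathcal A(K')=\mathcal M_p\otimes\mathcal C$, where $\mathcal C$ is their commutant.

The commutant of all the $Z_x$ is then $\mathcal D_p\otimes\mathcal C$. By the Weyl relations it is also the span of the $W(v)$ with $v\in K^\#$. Setting every $Z_x=1$ in these two descriptions gives an equivariant isomorphism $\mathcal C\cong\mathcal A(K)$.

Finally, for $v\in L$ put
$$\widehat W(v)=W(v)\exp\Big(-2\pi i\sum_y\omega(v,b_y)n_y\Big).$$
This unitary commutes with every $Z_x$. It also commutes with every $J_x$, since its two factors contribute opposite phases. So it lies in $\mathcal C$, and it corresponds to $W(v)\in\mathcal A(K)$. The algebra $\mathcal B(K')$ is generated by $\mathcal D_p$ and these elements, which proves the last assertion. ∎

### 6.2 Disentangling invertible codes

**Proposition 6.2.** *Every invertible code is QCA-equivalent to a trivial code.*

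*Proof.* By Corollary 4.2 its lattice is free, so $L=gR^{2q}$ for some $g\in\mathrm{GL}_{2q}(R_{\mathbb Q})$. Replacing $L$ by $L\perp\mathbf H^k$ does not change the class of the code. By [BHS], we may therefore assume that $g^{-1}$ is a product of matrices in $\mathrm{GL}_{2q}(R)$ and rational diagonal matrices.

Clearing denominators and factorising the diagonal entries gives
$$mg^{-1}=\gamma_1\cdots\gamma_t$$
for a positive integer $m$. Here each $\gamma_j$ either belongs to $\mathrm{GL}_{2q}(R)$ or equals $\operatorname{diag}(p,1,\dots,1)$ for a prime $p$. The modules $K^{(j)}=g\gamma_1\cdots\gamma_jR^{2q}$ form a chain
$$L=K^{(0)}\supset K^{(1)}\supset\dots\supset K^{(t)}=mR^{2q}.$$
Each step is an equality or satisfies the hypothesis of Lemma 6.1. So $\mathcal A(mR^{2q})$ is equivariantly isomorphic to a finite tensor product of algebras $\mathcal M_p$, with $\mathcal B(mR^{2q})$ carried onto the diagonal subalgebra. These are the algebras of a trivial code. ∎

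*Proof (of Theorem 1.3).* By Theorem 1.1(1), $\mathfrak c\sim\mathfrak c'\otimes\mathfrak i$ with $\mathfrak i$ invertible. Apply Proposition 6.2 to $\mathfrak i$. ∎
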